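\documentclass{article}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\title{Why Is the Adapted Whittle Estimator Consistent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fractional stochastic volatility model, the Hurst and diffusion parameters have to be estimated from a noisy proxy of a latent process. Fukasawa, Takabatake and Westphal introduced the adapted Whittle estimator for this purpose and proved its consistency under high frequency asymptotics. We give a short and elementary proof of their theorem. Its core is a deterministic inequality: if the cumulative periodogram, normalized by the true spectral density, is close to a line of slope one, then every parameter that fits the data at least as well as the true one is close to it. Probability is needed only to bound this single statistic, and second moments suffice. The proof uses no higher order expansion of the data, no Toeplitz trace asymptotics, no uniform convergence or partition of the parameter space, and neither the score nor the Hessian. It also gives a polynomial rate, and it does not need the proxy errors to be Gaussian or independent.
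\end{abstract}

\section{Introduction}
The volatility of an asset is seen only through proxies such as the daily realized variance, so any statement about its regularity has to be inferred from noisy data. Gatheral et al.~\cite{GJR} observed that log realized volatility scales like a fractional Brownian motion with Hurst parameter near $0.1$. Fukasawa, Takabatake and Westphal~\cite{FTW} pointed out that the error of the proxy can produce such a scaling by itself. They built this error into a Whittle-type estimation function, and their main theorem states that the resulting estimator $(\widehat H_n,\widehat\eta_n)$ of the Hurst and diffusion parameters is consistent.

Their proof, in Appendices A--G of~\cite{FTW}, meets four obstacles. First, the data are not Gaussian. They are expanded to arbitrary order in polynomial functionals of the fractional Brownian motion, whose covariances are estimated by Wick's formula. Second, the limits of the relevant quadratic forms are derived from an extension of the Toeplitz trace theorem of Fox and Taqqu~\cite{FT87}. Third, the estimation function does not converge uniformly on the parameter space, which moreover depends on $n$. The space is therefore cut into four regions, following Velasco and Robinson~\cite{VR}. Fourth, consistency of $\widehat\eta_n$ requires the error of $\widehat H_n$ to be $o_P(1/\log n)$, which calls for a separate analysis of the score and the Hessian.

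We know of no essentially different proof. Takabatake~\cite{T22}, who studies a directly observed fractional Brownian motion with drift, refers for consistency to the journal version~\cite{FTW22} of~\cite{FTW}. According to~\cite{T22}, that version also treats asymptotic normality. We have not examined it, and our comparisons are with the text of~\cite{FTW}. Bolko et al.~\cite{BCPV} and Chong et al.~\cite{CHLRS1,CHLRS2} study other estimators. Those of Chong et al.\ are analyzed directly from price observations, without a postulated law for the proxy error, and attain the minimax rate.

This paper proves the theorem by means of three observations. (1)~The logarithm of an average differs from the average of the logarithm by at most a squared oscillation. This gap and the proxy error enter the data through a difference, so a summation by parts disposes of both. (2)~The Fourier transform of the remaining Gaussian sequence, divided by the square root of its spectral density, is close in mean square to that of white noise. (3)~Every candidate spectral density $g$ satisfies $|g'(\lambda)|\le Cg(\lambda)/\lambda$ with one constant $C$. One integration by parts then bounds the estimation error by a cumulative periodogram statistic computed at the true parameter. This last step removes the third and fourth obstacles together.

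Several ingredients come from earlier work. The approximating Gaussian sequence and its spectral density are those of~\cite{FTW}. The cumulative periodogram and its comparison with that of white noise go back to Bartlett~\cite{Bar} and Grenander and Rosenblatt~\cite{GR}; see Kokoszka and Mikosch~\cite{KM} and Delgado et al.~\cite{DHV} for long memory. Deriving a rate from a comparison of the estimation function at the estimator and at the true value is the ``basic inequality'' method, see van de Geer~\cite{vdG}, which Dahlhaus and Polonik~\cite{DP} applied to Whittle likelihoods. Our contribution is the reduction in (1) and the deterministic inequality in (3).

Section~\ref{sec:model} describes the model and the estimator and states the theorem, and Section~\ref{sec:conclusion} concludes. The complete proof is in Appendices~\ref{app:notation}--\ref{app:proof}. Appendix~\ref{app:rv}, which the proof does not use, checks our condition on the proxy error for the actual realized variance.

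\section{Model, Estimator, and Consistency Theorem}\label{sec:model}
\subsection{Model}
On a filtered probability space satisfying the usual conditions, let
\begin{equation}\label{eq:model}
\log\sigma_u^2=\log\sigma_0^2+\int_0^u\kappa_v\dd v+\eta_0W_u,\qquad u\ge0,
\end{equation}
where $\kappa$ is an adapted c\`adl\`ag or c\`agl\`ad process and $W$ is an adapted fractional Brownian motion with Hurst parameter $H_0$. The true value $\vartheta_0=(H_0,\eta_0)$ belongs to
\[
\Theta=[H_-,H_+]\times[\eta_-,\eta_+]\subset(0,1]\times(0,\infty).
\]
Let $\delta_n$ be the length of a day and $m_n$ the number of returns per day. We observe proxies $\hat\sigma_t^2$ of the form
\begin{equation}\label{eq:proxy}
\log\hat\sigma_t^2=\log\int_{(t-1)\delta_n}^{t\delta_n}\sigma_u^2\dd u+\epsilon_t^n,\qquad t=1,\dots,n+1.
\end{equation}
In~\cite{FTW} the errors $\epsilon_t^n$ are i.i.d.\ $N(0,2/m_n)$ and independent of $W$. We assume only that
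\begin{equation}\label{eq:noise}
\frac1n\sum_{t=1}^{n+1}(\epsilon_t^n)^2=O_P(1/m_n),
\end{equation}
which holds in their model by Markov's inequality. It also holds for the realized variance itself.

\begin{prop}\label{prop:rv}
Let $\mathrm{d}\log S_u=\psi_u\dd u+\sigma_u\dd B_u$, where $B$ is a Brownian motion of the filtration and $\psi$ is adapted, left-continuous and locally bounded. Let $\hat\sigma_t^2$ be the sum of the squared increments of $\log S$ over the $m_n$ equal subintervals of $[(t-1)\delta_n,t\delta_n]$. If $n\delta_n$ is bounded and $\liminf n^{-\beta}m_n>0$ for some $\beta>0$, then the errors defined by \eqref{eq:proxy} satisfy \eqref{eq:noise}.
\end{prop}

\subsection{Adapted Whittle Estimator}
Put $Y_t=\log\hat\sigma_{t+1}^2-\log\hat\sigma_t^2$ and $Y=(Y_1,\dots,Y_n)$. The periodogram of $y\in\mathbb R^n$ is
\[
I_n(\lambda,y)=\frac1{2\pi n}\Big|\sum_{t=1}^ny_te^{it\lambda}\Big|^2 .
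\]
With $C_H=(2\pi)^{-1}\Gamma(2H+1)\sin(\pi H)$, define for $0<|\lambda|\le\pi$
\[
f_H(\lambda)=C_H\{2(1-\cos\lambda)\}^2\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-3-2H},\qquad
\ell(\lambda)=\frac{1-\cos\lambda}{\pi},\qquad
g^n_{H,\nu}=\nu^2f_H+\frac2{m_n}\ell .
\]
The estimation function is
\[
U_n(H,\nu)=\frac1{4\pi}\int_{-\pi}^{\pi}\Big(\log g^n_{H,\nu}(\lambda)+\frac{I_n(\lambda,Y)}{g^n_{H,\nu}(\lambda)}\Big)\dd\lambda .
\]
It takes values in $(-\infty,\infty]$ and is lower semicontinuous by Fatou's lemma. For $\delta_n\le1$, let $(\widehat H_n,\widehat\nu_n)$ be any measurable minimizer of $U_n$ on $[H_-,H_+]\times[\eta_-\delta_n^{H_+},\eta_+\delta_n^{H_-}]$. The adapted Whittle estimator of~\cite{FTW} is
\[
\widehat\vartheta_n=(\widehat H_n,\widehat\eta_n),\qquad \widehat\eta_n=\delta_n^{-\widehat H_n}\widehat\nu_n .
\]

\subsection{Main Theorem}
The following statement contains Theorem~2.8 of~\cite{FTW}, whose conditions (H.1)--(H.3) are kept unchanged.

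\begin{thm}\label{thm:main}
In the model \eqref{eq:model}--\eqref{eq:noise}, let $\vartheta_0$ lie in the interior of $\Theta$, and suppose that
\begin{enumerate}
\item[\rm(H.1)] $\delta_n\to0$ and $m_n\to\infty$;
\item[\rm(H.2)] $0<\liminf n\delta_n\le\limsup n\delta_n<\infty$;
\item[\rm(H.3)] $\liminf m_n\delta_n^{2H_+}>0$.
\end{enumerate}
Then $\widehat\vartheta_n\to\vartheta_0$ in probability. More precisely, with $\gamma=\frac12\min\{H_0,H_+-H_0\}>0$,
\[
\widehat H_n-H_0=O_P(n^{-\gamma/2}),\qquad \widehat\eta_n-\eta_0=O_P(n^{-\gamma/2}\log n).
\]
\end{thm}

The proof is given in the Appendix. Two remarks explain how it works.

\begin{rem}[\textit{Plan of the proof}]
Put $\nu_0=\eta_0\delta_n^{H_0}$, and consider the weighted cumulative periodogram statistic
\begin{equation}\label{eq:Dn}
D_n=\sup_{0<\lambda\le\pi}\lambda^{-\gamma}\Big|\int_0^\lambda\Big(\frac{I_n(x,Y)}{\nu_0^2f_{H_0}(x)}-1\Big)\dd x\Big| .
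\end{equation}
Lemmas~\ref{lem:data} and~\ref{lem:gauss} give $D_n=O_P(n^{-\gamma})$. No candidate parameter appears in them. Proposition~\ref{prop:det}, which involves no probability, bounds $|\widehat H_n-H_0|+|\log(\widehat\nu_n/\nu_0)|$ by a constant times $(D_n+n^{-2\gamma})^{1/2}$ whenever the latter is small.
\end{rem}

\begin{rem}[\textit{Why the parameter space need not be divided}]
The ratio $r=\nu_0^2f_{H_0}/g^n_{H,\nu}$ can be arbitrarily large, and it need not be integrable at the origin. This is what prevents uniform convergence of $U_n$. We never approximate the integral of the periodogram against $r$. In the identity \eqref{eq:identity} below it stays inside an integral with a nonnegative integrand. The only term that needs a uniform estimate is linear in $\log r$, and it depends only on $(\log r)'$, which is $O(1/\lambda)$ for all candidates at once. This includes the endpoint $H=1$, where $f_H$ vanishes.
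\end{rem}

\section{Conclusion}\label{sec:conclusion}
Consistency of the adapted Whittle estimator follows from a goodness-of-fit bound at the true parameter and a bound on the logarithmic derivatives of the candidate densities. Only the size of the proxy errors matters. Since (H.2) and (H.3) imply the growth conditions of Proposition~\ref{prop:rv}, the theorem also applies to the actual realized variance, with dependence between price and volatility allowed. We have not tried to optimize the exponent $\gamma/2$, and the argument does not give a limit distribution.

\appendix
\section{Notation}\label{app:notation}
The hypotheses of Theorem~\ref{thm:main} are in force in Appendices~\ref{app:notation}--\ref{app:proof}, and $n$ is so large that $\delta_n\le1$. We write
\[
\delta=\delta_n,\qquad f=f_{H_0},\qquad \nu_0=\eta_0\delta^{H_0},\qquad T=\sup_n\,(n+1)\delta_n<\infty .
\]
The letter $C$ denotes a nonrandom constant which may change from line to line. Neither $C$ nor the constant in $O(\cdot)$ depends on $n$, on the frequency, or on a candidate $(H,\nu)$. The hypotheses give
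\begin{equation}\label{eq:orders}
\delta\asymp n^{-1},\qquad \nu_0\asymp n^{-H_0},\qquad \frac1{m_n\nu_0^2}\le Cn^{-2\gamma},\qquad
2\gamma\le\min\{H_0,1-H_0\}\le\frac12 .
\end{equation}

For $y\in\mathbb R^n$ and a complex function $z$ on $(0,\pi]$, set
\[
Z_y(\lambda)=\frac{\sum_{t=1}^ny_te^{it\lambda}}{\sqrt{2\pi nf(\lambda)}},\qquad
\|z\|^2=\int_0^\pi|z(x)|^2x^{-\gamma}\dd x,\qquad
D(z)=\sup_{0<\lambda\le\pi}\lambda^{-\gamma}\Big|\int_0^\lambda(|z(x)|^2-1)\dd x\Big| .
\]
Thus the statistic \eqref{eq:Dn} is $D_n=D(Z_{Y/\nu_0})$. Since $\lambda^{-\gamma}\le x^{-\gamma}$ for $x\le\lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:perturb}
D(z)\le D(w)+\|z-w\|\,\big(2\|w\|+\|z-w\|\big).
\end{equation}
Finally, let $G=(G_1,\dots,G_n)$ be the centered Gaussian vector
\[
G_t=\delta^{-1-H_0}\int_{(t-1)\delta}^{t\delta}(W_{u+\delta}-W_u)\dd u .
\]

\section{Spectral Density}
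We use the standard spectral formula for fractional Brownian motion, see~\cite[Section~7.2]{ST}:
\[
E[(W_{u+1}-W_u)(W_{v+1}-W_v)]=C_{H_0}\int_{\mathbb R}e^{i(u-v)x}\,2(1-\cos x)\,|x|^{-1-2H_0}\dd x .
\]
By self-similarity, the law of $G$ can be computed with $\delta=1$. Averaging $u$ and $v$ over unit intervals multiplies the integrand by $2(1-\cos x)/x^2$. Reducing $x$ modulo $2\pi$ then gives
\begin{equation}\label{eq:cov}
E[G_tG_{t'}]=\int_{-\pi}^\pi e^{i(t-t')\lambda}f(\lambda)\dd\lambda .
\end{equation}
The next lemma contains everything else we need about the densities.

\begin{lem}\label{lem:shape}
For $0<H\le1$ and $0<\lambda\le\pi$,
\begin{equation}\label{eq:shape}
f_H(\lambda)=C_H\lambda^{1-2H}e^{s(H,\lambda)},
\end{equation}
where $|s|$, $|\partial_Hs|$ and $|\partial_\lambda s|$ are bounded by an absolute constant $L$. Every nonzero function $g=\alpha f_H+\beta\ell$ with $\alpha,\beta\ge0$ is positive on $(0,\pi]$ and satisfies
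\begin{equation}\label{eq:logder}
|(\log g)'(\lambda)|\le(2+\pi L)/\lambda .
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{eq:shape} holds with
\[
e^{s(H,\lambda)}=\Big(\frac{\sin(\lambda/2)}{\lambda/2}\Big)^4\Big(1+\lambda^{3+2H}\sum_{j\ne0}|\lambda+2\pi j|^{-3-2H}\Big).
\]
Since $|\lambda+2\pi j|\ge\pi|j|$, the series and its first partial derivatives converge uniformly. The right side is therefore a positive $C^1$ function on the compact set $[0,1]\times[0,\pi]$, which gives $L$. Hence $|f_H'|\le(1/\lambda+L)f_H$. Also $|\ell'|=\ell\cot(\lambda/2)\le2\ell/\lambda$. Adding these bounds with weights $\alpha$ and $\beta$ proves \eqref{eq:logder}.
\end{proof}

\section{Approximation of Data}
\begin{lem}\label{lem:data}
$\|Z_{Y/\nu_0}-Z_G\|=O_P(n^{-\gamma})$.
\end{lem}
\begin{proof}
Let $X=\log\sigma^2$, let $\bar X_t$ be its average over $[(t-1)\delta,t\delta]$, and put
\[
R_t=\log\Big(\frac1\delta\int_{(t-1)\delta}^{t\delta}e^{X_u}\dd u\Big)-\bar X_t+\epsilon_t^n,\qquad
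A_t=\frac1\delta\int_{(t-1)\delta}^{t\delta}\int_u^{u+\delta}\kappa_v\dd v\dd u .
\]
Then $\log\hat\sigma_t^2=\log\delta+\bar X_t+R_t$, so that
\[
Y_t=\nu_0G_t+A_t+\Delta R_t,\qquad \Delta R_t=R_{t+1}-R_t .
\]
We must show that $\nu_0^{-2}\|Z_A\|^2$ and $\nu_0^{-2}\|Z_{\Delta R}\|^2$ are $O_P(n^{-2\gamma})$.

Almost surely, on $[0,T]$, the path of $\kappa$ is bounded and that of $X$ is H\"older continuous of order $3H_0/4$. By Jensen's inequality and Hoeffding's lemma~\cite{Hoe}, a random variable $V$ with values in an interval of length $l$ satisfies $0\le\log Ee^V-EV\le l^2/8$. Apply this to a fixed path $u\mapsto X_u$, with $u$ uniform on $[(t-1)\delta,t\delta]$. We obtain a finite random variable $K$, not depending on $n$ or $t$, such that
\begin{equation}\label{eq:AR}
|A_t|\le K\delta,\qquad |R_t-\epsilon_t^n|\le K\delta^{3H_0/2}.
\end{equation}
For any $y\in\mathbb R^n$, we have
\[
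\|Z_y\|^2\le C\int_0^\pi I_n(\lambda,y)\lambda^{H_0-1}\dd\lambda,\qquad
\int_{-\pi}^\pi I_n(\lambda,y)\dd\lambda=\frac1n\sum_{t=1}^ny_t^2 .
\]
The first relation follows from \eqref{eq:shape} and $\gamma\le H_0$, and the second is Parseval's identity.

For $A$, use $I_n(\lambda,A)\le nK^2\delta^2$ on $(0,1/n]$ and Parseval's identity on $[1/n,\pi]$. This gives
\[
\nu_0^{-2}\|Z_A\|^2\le C\nu_0^{-2}K^2\delta^2n^{1-H_0}=O_P(n^{-(1-H_0)}).
\]
For $\Delta R$, summation by parts gives
\[
\sum_{t=1}^n\Delta R_t\,e^{it\lambda}=(e^{-i\lambda}-1)\sum_{t=1}^nR_te^{it\lambda}+R_{n+1}e^{in\lambda}-R_1 .
\]
On $(0,\pi]$, the function $|e^{-i\lambda}-1|^2\lambda^{H_0-1}$ is bounded and $\lambda^{H_0-1}$ is integrable. By Parseval's identity, \eqref{eq:AR} and \eqref{eq:noise},
\[
\nu_0^{-2}\|Z_{\Delta R}\|^2\le\frac{C}{n\nu_0^2}\sum_{t=1}^{n+1}R_t^2=O_P\Big(n^{-H_0}+\frac1{m_n\nu_0^2}\Big).
\]
Both bounds are $O_P(n^{-2\gamma})$ by \eqref{eq:orders}.
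\end{proof}

\section{Cumulative Periodogram of Gaussian Sequence}
\begin{lem}\label{lem:gauss}
$D(Z_G)=O_P(n^{-\gamma})$ and $\|Z_G\|=O_P(1)$.
\end{lem}
\begin{proof}
Expand the even function $a=\sqrt{2\pi f}$ in $L^2(-\pi,\pi)$ as $a(x)=\sum_{k\in\mathbb Z}a_ke^{ikx}$, with real $a_k$. The claims concern only the law of $G$. By \eqref{eq:cov}, we may therefore take $G_t=\sum_{j\in\mathbb Z}a_{t-j}\xi_j$ with $\xi_j$ i.i.d.\ standard normal. Put
\[
w(\lambda)=n^{-1/2}\sum_{t=1}^n\xi_te^{it\lambda}.
\]
As $E|w(\lambda)|^2=1$, we have $E\|w\|^2\le C$. In view of \eqref{eq:perturb} and $\gamma-1/2\le-\gamma$, it suffices to prove
\begin{equation}\label{eq:two}
E\,D(w)\le Cn^{\gamma-1/2},\qquad E\|Z_G-w\|^2\le Cn^{2\gamma-1}.
\end{equation}

For the first bound, let $c_0=n^{-1}\sum_{t=1}^n(\xi_t^2-1)$ and $c_k=n^{-1}\sum_{t=1}^{n-k}\xi_t\xi_{t+k}$ for $k\ge1$. Each sum has centered uncorrelated terms, so $Ec_k^2\le2/n$. We have
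\[
\int_0^\lambda(|w(x)|^2-1)\dd x=c_0\lambda+2\sum_{k=1}^{n-1}c_k\frac{\sin k\lambda}{k}.
\]
Since $|\sin k\lambda|\le(k\lambda)^\gamma$, it follows that $E\,D(w)\le Cn^{-1/2}\sum_{k=1}^nk^{\gamma-1}\le Cn^{\gamma-1/2}$.

For the second bound, fix $\lambda\in(0,\pi)$ and write $Z_G(\lambda)-w(\lambda)=\sum_jb_j\xi_j$. The coefficients satisfy
\[
\sum_{j\in\mathbb Z}b_je^{-ijx}=n^{-1/2}\Big(\frac{a(x)}{a(\lambda)}-1\Big)\sum_{t=1}^ne^{it(\lambda-x)}\qquad\text{in }L^2(-\pi,\pi).
\]
For $x\in(0,\pi)$ we have $|\sin\frac{\lambda+x}2|\ge|\sin\frac{\lambda-x}2|\ge|\lambda-x|/\pi$, and hence
\[
\Big|\sum_{t=1}^ne^{it(\lambda\pm x)}\Big|\le\min\Big\{n,\frac{\pi}{|\lambda-x|}\Big\}\le\pi n^\gamma|\lambda-x|^{\gamma-1}.
\]
Parseval's identity, the evenness of $a$ and the substitution $x=v\lambda$ now give
\begin{equation}\label{eq:whiten}
E|Z_G(\lambda)-w(\lambda)|^2=\sum_j|b_j|^2\le C(n\lambda)^{2\gamma-1}\int_0^{\pi/\lambda}\Big(\frac{a(v\lambda)}{a(\lambda)}-1\Big)^2|v-1|^{2\gamma-2}\dd v .
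\end{equation}
The last integral is bounded uniformly in $\lambda$. Indeed, for $v\in[1/2,2]$ the squared factor is at most $C(v-1)^2$ by \eqref{eq:logder}. For other $v$ it is at most $C(1+v^{1-2H_0})$ by \eqref{eq:shape}. The resulting majorant is integrable at $0$ because $H_0<1$, and at infinity because $\gamma<\min\{1/2,H_0\}$. Integrating \eqref{eq:whiten} against $\lambda^{-\gamma}\dd\lambda$ completes the proof of \eqref{eq:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
\subsection{A Deterministic Inequality}
Put $h=\nu_0^2f$. Since $\ell/f$ is bounded by \eqref{eq:shape}, the relations \eqref{eq:orders} give
\begin{equation}\label{eq:rho}
\rho_n:=\sup_{0<\lambda\le\pi}\frac{2\ell(\lambda)}{m_nh(\lambda)}\le Cn^{-2\gamma}.
\end{equation}

\begin{prop}\label{prop:det}
There are constants $c,C>0$, depending only on $H_0$ and $\gamma$, with the following property. Whenever $d:=D_n+\rho_n\le c$, every $(H,\nu)\in(0,1]\times(0,\infty)$ with $U_n(H,\nu)\le U_n(H_0,\nu_0)$ satisfies
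\[
|H-H_0|+|\log(\nu/\nu_0)|\le C\sqrt d .
\]
\end{prop}
\begin{proof}
Integrals without limits are over $(0,\pi)$ with respect to Lebesgue measure, and $c$ is taken sufficiently small. Set
\[
J=\frac{I_n(\cdot,Y)}{h},\qquad r=\frac{h}{g^n_{H,\nu}},\qquad \mu=\frac1\pi\int J,\qquad F(\lambda)=\int_0^\lambda(J-\mu).
\]
The definition \eqref{eq:Dn} of $D_n$ and the bound \eqref{eq:logder} give
\begin{equation}\label{eq:facts}
|\mu-1|\le\pi^{\gamma-1}d,\qquad |F(\lambda)|\le2d\lambda^\gamma,\qquad F(\pi)=0,\qquad |(\log r)'(\lambda)|\le C/\lambda .
\end{equation}
In particular, $\log r$ has at most a logarithmic singularity at $0$. Let $\varphi(x)=x-1-\log x$. Since $\log x\le2(\sqrt x-1)$, we have $\varphi(x)\ge(\sqrt x-1)^2$.

\medskip\noindent\textit{Step 1: $\int J\varphi(\mu r)\le Cd$.}
As $h\le g^n_{H_0,\nu_0}\le(1+\rho_n)h$, the hypothesis gives
\[
\int(\log h-\log r+Jr)=2\pi U_n(H,\nu)\le2\pi U_n(H_0,\nu_0)\le\int(\log h+\rho_n+J).
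\]
Hence $Jr$ is integrable and $\int(Jr-J-\log r)\le\pi d$. Expanding $\varphi$ and using $\int J=\pi\mu$, we obtain the identity
\begin{equation}\label{eq:identity}
\int J\varphi(\mu r)=\mu\int(Jr-J-\log r)+\pi\mu\,\varphi(\mu)-\int(J-\mu)\log r .
\end{equation}
The first term on the right is at most $Cd$, and so is the second because $|\mu-1|\le d$. We integrate the third by parts. By \eqref{eq:facts}, both boundary terms vanish and
\[
-\int(J-\mu)\log r=\int F\,(\log r)'\le Cd\int_0^\pi\lambda^{\gamma-1}\dd\lambda\le Cd .
\]

\medskip\noindent\textit{Step 2: two frequencies determine the parameter.}
Let $b=e^{-L-1}$, with $L$ from Lemma~\ref{lem:shape}. The integral of $J$ over an interval differs from the length of the interval by at most $2\pi^\gamma d$. So the integrals of $J$ over $[b/2,b]$ and over $[1,2]$ are both at least $b/4$. Since $J$ and $\varphi$ are nonnegative, Step~1 provides points
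\[
\lambda_1\in[b/2,b],\quad\lambda_2\in[1,2]\qquad\text{with}\qquad\varphi(\mu r(\lambda_k))\le Cd,\quad k=1,2.
\]
Thus $r(\lambda_k)=1+O(\sqrt d)$. Moreover $0\le1/r-\nu^2f_H/h\le\rho_n$, so
\[
\frac{\nu^2f_H(\lambda_k)}{\nu_0^2f_{H_0}(\lambda_k)}=1+O(\sqrt d).
\]
In particular $C_H>0$. Taking logarithms and using \eqref{eq:shape}, we get
\begin{equation}\label{eq:twofreq}
\log\frac{\nu^2C_H}{\nu_0^2C_{H_0}}-2(H-H_0)\log\lambda_k+s(H,\lambda_k)-s(H_0,\lambda_k)=O(\sqrt d),\qquad k=1,2.
\end{equation}
Subtract one equation from the other. Since $|\partial_Hs|\le L$ and $\log(\lambda_2/\lambda_1)\ge L+1$,
\[
2|H-H_0|\le\big(2\log(\lambda_2/\lambda_1)-2L\big)|H-H_0|\le C\sqrt d .
\]
The function $H\mapsto\log C_H$ is smooth near $H_0\in(0,1)$, so $\log(C_H/C_{H_0})=O(\sqrt d)$. Now \eqref{eq:twofreq} with $k=2$ gives $\log(\nu/\nu_0)=O(\sqrt d)$.
\end{proof}

\subsection{Completion of the Proof}
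\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:data} and~\ref{lem:gauss}, together with \eqref{eq:perturb} for $z=Z_{Y/\nu_0}$ and $w=Z_G$, show that $D_n=O_P(n^{-\gamma})$. By \eqref{eq:rho}, also $D_n+\rho_n=O_P(n^{-\gamma})$. The point $(H_0,\nu_0)$ lies in the set over which $U_n$ is minimized, so $U_n(\widehat H_n,\widehat\nu_n)\le U_n(H_0,\nu_0)$. Proposition~\ref{prop:det} therefore applies with probability tending to one, and yields
\[
|\widehat H_n-H_0|+|\log(\widehat\nu_n/\nu_0)|=O_P(n^{-\gamma/2}).
\]
Finally,
\[
\log(\widehat\eta_n/\eta_0)=\log(\widehat\nu_n/\nu_0)-(\widehat H_n-H_0)\log\delta_n=O_P(n^{-\gamma/2}\log n).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:rv}}\label{app:rv}
\begin{proof}
The argument is a standard moment estimate. Let $T=\sup_n(n+1)\delta_n$. Truncating $\psi$ and $\sigma$ at a high level changes the processes on $[0,T]$ only on an event of arbitrarily small probability, so we may assume that both are bounded. Let $V_t=\int_{(t-1)\delta_n}^{t\delta_n}\sigma_u^2\dd u$, and let $N_u$ be the increment of $\log S$ between the last sampling time before $u$ and $u$. By It\^o's formula,
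\[
\hat\sigma_t^2-V_t=2\int_{(t-1)\delta_n}^{t\delta_n}N_u\,(\psi_u\dd u+\sigma_u\dd B_u).
\]
Fix $p\ge2$. The Burkholder--Davis--Gundy and Jensen inequalities give first $E|N_u|^p\le C(\delta_n/m_n)^{p/2}$ and then $E|\hat\sigma_t^2-V_t|^p\le C\delta_n^pm_n^{-p/2}$, with $C$ depending on $p$. Since $V_t\ge\delta_n\min_{[0,T]}\sigma^2$ and this minimum is positive, the relative errors $x_t=\hat\sigma_t^2/V_t-1$ satisfy
\[
\sum_{t=1}^{n+1}|x_t|^p=O_P\big(nm_n^{-p/2}\big).
\]
Taking $p>2/\beta$ shows that $\max_t|x_t|\le1/2$ with probability tending to one. On that event $|\epsilon_t^n|=|\log(1+x_t)|\le2|x_t|$, and the case $p=2$ gives \eqref{eq:noise}.
\end{proof}

\end{document}
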